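\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ir}{Ir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the classification of degenerate modules
over the Lie conformal superalgebra $CK_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
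\maketitle

\begin{abstract}
We give a short, computer-free proof of the Boyallian--Kac--Liberati
classification of degenerate induced modules, and of their singular vectors,
over the annihilation superalgebra $E(1,6)$ of $CK_6$. The problem is reduced to
a directed graph with at most eight vertices.
\end{abstract}

\section{Introduction}

A Lie conformal superalgebra records the commutation relations of a family of
mutually local fields \cite{K}. The finite simple ones were classified in
\cite{FK}. Apart from the current superalgebras and those of types $W$, $S$ and
$K$, there is only the exceptional superalgebra $CK_6$ \cite{CK2}.

The finite irreducible modules over the non-exceptional superalgebras were
studied in \cite{CK,CL,BKLR,BKLK,BC}. The standard method is to pass to the
annihilation superalgebra $\fg$, and to realize each irreducible module as a
quotient of a module $\Ind(F)$ induced from a finite-dimensional irreducible
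$\fg_0$-module. One must then decide which $\Ind(F)$ are reducible, or
\emph{degenerate}, and find their singular vectors.

For $CK_6$, where $\fg=E(1,6)$, this was done by Boyallian, Kac and Liberati
\cite{BKL}. They found three two-parameter families of degenerate modules, with
singular vectors of degrees $-1$, $-3$ and $-5$. Their proof has two parts. The
first is an a priori bound on the degree of a singular vector, stated in
\cite{BKL} and proved by Bagnoli \cite{B1}. The second treats each of the five
remaining degrees by a computer reduction of a linear system, with up to $544$
unknowns, followed by a case analysis. Mart\'{\i}nez and Zelmanov \cite{MZ}
classified the finite irreducible $CK_6$-modules by a different method, based on
commutator calculations for another triangular decomposition. Their answer is a
finiteness criterion for highest weight modules rather than a list of singular
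vectors. Singular vectors for $E(1,6)$ also appear in \cite{GLS}, and two of the
three families of irreducible quotients were realized homologically in \cite{B2}.

The present paper proves both classification theorems of \cite{BKL} without
solving any equation for singular vectors and without a bound on their degree.
We set the translation operator $\p$ equal to $1$, so that $U(\fg_{<0})$ becomes
a Clifford algebra, and factor this algebra out. What is left of $\Ind(F)$ is
the tensor product of $F$ with the spinor module of $\so_6$. It is multiplicity
free and has at most eight components. One Casimir operator determines almost all
the relevant transitions between them. The degenerate modules, and the existence,
uniqueness and weights of their singular vectors, are read off from the
resulting graph.

Three of the ideas have well-known sources. Removing the Clifford algebra is an
analogue of the decoupling of free fermions by Goddard and Schwimmer \cite{GS}.
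Computing transitions in a multiplicity free module by a commutator with a
Casimir operator is the spectrum generating method of Branson, \'Olafsson and
{\O}rsted \cite{BOO}. Lemma \ref{lem:cliff} is the usual argument behind Young's
seminormal form, as in \cite{OV}. In a related direction, the recent preprint
\cite{Kn} gives a sufficient condition for the simplicity of tensor modules over
the contact superconformal algebras, built from modules over a Weyl superalgebra
and over $\so_n$.

Section \ref{s2} recalls the language of induced modules. Section \ref{s3}
describes $E(1,6)$ and carries out the reduction to a finite-dimensional space.
In Section \ref{s4} we state the classification (Theorems \ref{th:sing} and
\ref{th:deg}) and prove it in a series of lemmas.

\section{Lie conformal superalgebras and induced modules}\label{s2}

We refer to \cite{K} for Lie conformal superalgebras and their modules. The
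annihilation superalgebra of $CK_6$ is a graded Lie superalgebra
$\fg=\bigoplus_{j\ge-2}\fg_j$ with $\fg_0=\CC E\oplus\so_6$, where $E$ is the
grading element. Its completion is the linearly compact superalgebra $E(1,6)$.
The two have the same induced modules, and we do not distinguish them.

Let $F=F_\mu$ be the finite-dimensional irreducible $\fg_0$-module with highest
weight $\mu$ and highest weight vector $v_\mu$. Let $\fg_{>0}$ act on it by zero,
and put
\[
M=\Ind(F)=U(\fg)\otimes_{U(\fg_{\ge0})}F=U(\fg_{<0})\otimes F
=\bigoplus_{d\ge0}M_{-d}.
\]
Since $E\in\fg$, every submodule is graded. A submodule is proper if and only if
it meets $M_0=F$ trivially, so $M$ has a unique irreducible quotient $\Ir(F)$.
Up to a shift of $\p$ by a scalar, these quotients are the finite irreducible
$CK_6$-modules \cite{CK,CL,BKL}. This is the only point where the conformal
structure enters, and the proofs below do not use it.

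A \emph{singular vector} is a highest weight vector $m\in M$ for $\fg_0$ such
that $\fg_{>0}m=0$. It is \emph{non-trivial} if $m\notin F$. A singular vector of
weight $\nu$ has degree $\nu(E)-\mu(E)$ and defines a $U(\fg)$-linear map
$\Ind(F_\nu)\to M$ with image $U(\fg)m$. The component of highest degree of this
image is the irreducible $\fg_0$-module generated by $m$. Conversely, the
component of highest degree of a non-zero submodule contains a singular vector.
Thus $M$ is degenerate if and only if it has a non-trivial singular vector.

\section{The superalgebra $E(1,6)$ and its action on the induced modules}\label{s3}

We follow the conventions of \cite{BKL} and write $\ii=\sqrt{-1}$. Let $\La$ be
the Grassmann algebra on $\xi_1,\dots,\xi_6$, and let $\xi_I^*$ be the monomial
with $\xi_I\xi_I^*=\xi_1\cdots\xi_6$. The superalgebra $K(1,6)_+$ is
$\CC[t]\otimes\La$, graded by $\deg t^k\xi_I=2k+|I|-2$, with bracket
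\begin{equation}\label{bracket}
[f,g]=\Big(2f-\sum_j\xi_j\p_jf\Big)\p_tg-\p_tf\Big(2g-\sum_j\xi_j\p_jg\Big)
+(-1)^{p(f)}\sum_j\p_jf\,\p_jg .
\end{equation}
Its subalgebra $\fg$ is spanned by the elements
\[
X(t^k\xi_I)=t^k\xi_I-\ii(-1)^{|I|(|I|+1)/2}\,(\p_t^{3-|I|}t^k)\,\xi_I^*,
\qquad |I|\le3,\ k\ge0 .
\]
Put $\p=-\frac12\cdot1$, $E=t$, $F_{jk}=-\xi_j\xi_k$ and
$V=\langle\xi_1,\dots,\xi_6\rangle$. Then
\[
\fg_{-2}=\CC\p,\quad \fg_{-1}=V,\quad
\fg_0=\CC E\oplus\langle F_{jk}\rangle,\quad \fg_1=tV\oplus\La^+,
\]
where $\La^+=\{f\in\La^3: f^*=\ii f\}$ is an irreducible $\so_6$-module of
dimension $10$. The following facts are known \cite{CK3}.

\begin{lemma}\label{lem:gen}
We have $[\p,\fg_{j+2}]=\fg_j$ for $j\ge-2$, and $\fg_1$ generates $\fg_{>0}$.
\end{lemma}

\begin{proof}
The first claim holds because $[\p,f]=-\p_tf$. For $j\ge1$, the $\so_6$-module
$\fg_{j+1}$ is the sum of two non-isomorphic irreducible modules, spanned by the
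$X(t^k\xi_I)$ with $|I|=0$ and $2$, or with $|I|=1$ and $3$. By \eqref{bracket},
\[
[t\xi_a,t^k\xi_I]=(k+|I|-2)\,t^k\xi_a\xi_I-t^{k+1}\p_a\xi_I .
\]
For $j=2k$, bracket $X(t^k\xi_1\xi_2)$ with $t\xi_1$ and with $t\xi_3$. For
$j=2k+1$, bracket $X(t^{k+1}\xi_1)$ and $X(t^k\xi_1\xi_2\xi_3)$ with $t\xi_1$.
In both cases we reach both summands, so $[\fg_1,\fg_j]=\fg_{j+1}$.
\end{proof}

The elements $H_j=\ii F_{2j-1,2j}$, $j=1,2,3$, span a Cartan subalgebra of
$\so_6$. Let $\ep_j$ be the dual basis, declared orthonormal. The positive roots
are $\ep_j\pm\ep_k$ with $j<k$, and $\rho=2\ep_1+\ep_2$. The vectors
\[
x_j=\xi_{2j-1}-\ii\xi_{2j},\qquad y_j=\xi_{2j-1}+\ii\xi_{2j}
\]
of $V$ have weights $\ep_j$ and $-\ep_j$. In the coordinates $\ep_j$, put
\[
w_1=\tfrac12(1,1,1),\quad w_2=\tfrac12(1,-1,-1),\quad
w_3=\tfrac12(-1,1,-1),\quad w_4=\tfrac12(-1,-1,1).
\]
These are the weights of the standard module of $\mathfrak{sl}_4\cong\so_6$. The
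simple roots are the $w_p-w_{p+1}$, and the fundamental weights are
$\la_1=w_1+w_2$, $\la_2=-w_4$, $\la_3=w_1$. We write
\[
\mu=(n_0;\la),\qquad n_0=\mu(E),\qquad \la=n_1\la_1+n_2\la_2+n_3\la_3,
\]
and denote by $L(\la)$ the irreducible $\so_6$-module of highest weight $\la$.

In the enveloping algebra, denote $\xi_j$, $t\xi_j$ and $\xi_a\xi_b\xi_c$ by
$\eta_j$, $G_j$ and $G_{abc}$. Formula \eqref{bracket} gives
\begin{gather*}
[\eta_j,\eta_k]=2\delta_{jk}\p,\qquad [E,\eta_k]=-\eta_k,\qquad
[F_{ab},\eta_k]=\delta_{bk}\eta_a-\delta_{ak}\eta_b,\\
[G_j,\eta_k]=F_{jk}-\delta_{jk}E,\qquad
[G_{abc},\eta_k]=\delta_{ak}F_{bc}+\delta_{bk}F_{ca}+\delta_{ck}F_{ab}.
\end{gather*}
For distinct $a,b,c$, define
\begin{equation}\label{JPQ}
\begin{aligned}
J_{ab}&=\p F_{ab}-\tfrac12\eta_a\eta_b,\\
P_j&=2\p G_j-\textstyle\sum_k\eta_kF_{jk}+\eta_j(E-2),\\
Q_{abc}&=2\p^2G_{abc}-\p(\eta_aF_{bc}+\eta_bF_{ca}+\eta_cF_{ab})+\eta_a\eta_b\eta_c .
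\end{aligned}
\end{equation}
By linearity we get $Q_f$ for all $f\in\La^3$, and $Q_f\in U(\fg)$ for
$f\in\La^+$. The letters $J,P,Q$ will stand for the families $J_{ab}$, $P_j$ and
$Q_f$ with $f\in\La^+$.

\begin{lemma}\label{lem:comm}
The elements \eqref{JPQ} supercommute with $\fg_{<0}$.
\end{lemma}

\begin{proof}
As $\p=\eta_1^2$, it suffices to consider the $\eta_k$. For $J_{ab}$ use
$[\eta_a\eta_b,\eta_k]=2\p[F_{ab},\eta_k]$. Next,
\begin{align*}
[P_j,\eta_k]&=2\p(F_{jk}-\delta_{jk}E)-(2\p F_{jk}+\eta_k\eta_j-6\delta_{jk}\p)
+(2\delta_{jk}\p(E-2)-\eta_j\eta_k)=0,\\
[Q_{abc},\eta_a]&=2\p^2F_{bc}-\p(2\p F_{bc}+2\eta_b\eta_c)+2\p\eta_b\eta_c=0 .
\end{align*}
The cases $k=b,c$ follow by symmetry. For $k\notin\{a,b,c\}$, each term of
$Q_{abc}$ anticommutes with $\eta_k$.
\end{proof}

The quotient $C=U(\fg_{<0})/(\p-1)\cong\End(\CC^8)$ is the Clifford algebra on
the images $\gamma_j$ of the $\eta_j$, with $\gamma_j^2=1$. Put
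\[
\ov M=M/(\p-1)M=C\otimes F,
\]
and denote the image in $\ov M$ of a vector or a subspace of $M$ by a bar. The
elements $\eta_j$, $F_{jk}$, $J$, $P$, $Q$ commute with $\p$, so they act on
$\ov M$.

The operators $\Gamma_j(c)=\ii(-1)^{p(c)}c\gamma_j$ on $C$ satisfy the same
Clifford relations as the $\gamma_j$, and anticommute with left multiplication
by each $\gamma_k$. For increasing $I$ let $\Gamma(\xi_I)=\Gamma_I$ be the
product of the $\Gamma_j$, $j\in I$, and extend linearly. Define $T(f)$ for
$f\in\La^3$ by
\[
T(\xi_a\xi_b\xi_c)=\Gamma_a\otimes F_{bc}+\Gamma_b\otimes F_{ca}+\Gamma_c\otimes F_{ab}.
\]

\begin{theorem}\label{th:action}
The action of $J,P,Q$ on $\ov M=C\otimes F$ is given by
\[
J_{ab}=\tfrac12\Gamma_a\Gamma_b\otimes1+1\otimes F_{ab},\qquad
\ii P_j=(n_0-2)\Gamma_j-\sum_k\Gamma_k\otimes F_{jk},\qquad
-\ii Q_f=\Gamma(f)+T(f).
\]
\end{theorem}

\begin{proof}
Both sides of each formula supercommute with the $\gamma_k$, so it is enough to
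compare them on $1\otimes F$. There $G_j$ and $G_f$ vanish. The formulas now
follow from \eqref{JPQ} and
\[
\Gamma_a(1)=\ii\gamma_a,\qquad \Gamma_a\Gamma_b(1)=-\gamma_a\gamma_b,\qquad
\Gamma_a\Gamma_b\Gamma_c(1)=-\ii\gamma_a\gamma_b\gamma_c. \qedhere
\]
\end{proof}

The element $c_0=x_1x_2x_3\in C$ has rank one on $\CC^8$. Put
\[
S=c_0C,\qquad W=W(\mu)=c_0\ov M=S\otimes F .
\]
Then $\ov M\cong\CC^8\otimes W$ as a $C$-module. The maps $Z\mapsto CZ$ and
$Y\mapsto c_0Y$ are inverse bijections between subspaces of $W$ and
$C$-submodules of $\ov M$. By Lemma \ref{lem:comm}, the operators $J,P,Q$
preserve $W$, and they preserve $Z$ if and only if they preserve $CZ$. In this
case we call $Z$ \emph{invariant}.

The space $S$ is the $8$-dimensional irreducible module for the $\Gamma_j$.
Under $F_{ab}\mapsto\frac12\Gamma_a\Gamma_b$ it is the spinor module
$S^+\oplus S^-$, where $S^\pm$ has weights $\pm w_1,\dots,\pm w_4$. The operator
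\[
\chi=8H_1H_2H_3=-\ii\,\Gamma_1\cdots\Gamma_6
\]
equals $\pm1$ on $S^\pm$, and $S^\pm$ are the two parity components of $S$. By
Theorem \ref{th:action}, the $J_{ab}$ make $W$ the tensor product of the
$\so_6$-modules $S$ and $F$. Since $S^\pm$ are minuscule,
\begin{equation}\label{decomp}
W=\bigoplus_{\sigma\in\Sigma}W_\sigma,\qquad W_\sigma\cong L(\la+\sigma),\qquad
\Sigma=\{\sigma\in\{\pm w_1,\dots,\pm w_4\}:\la+\sigma\text{ dominant}\}.
\end{equation}
In particular, an invariant subspace is a sum of some of the $W_\sigma$, and so
is graded by parity.

For a submodule $N\subset M$, the subspace $W_N=c_0\ov N$ is invariant.

\begin{proposition}\label{prop:red}
\begin{enumerate}
\item[(a)] If $N\ne0$, then $W_N\neq0$.
\item[(b)] For an invariant subspace $Z$, the space
$M_Z=\bigoplus_d\{m\in M_{-d}:\ov m\in CZ\}$ is a submodule, and $W_{M_Z}=Z$.
\item[(c)] If $N$ is generated by a singular vector of non-zero weight, and $N'$
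is a submodule with $W_N\subset W_{N'}$, then $N\subset N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $M_{-d}\to\ov M$ is injective, which gives (a). For large $d$ its image
is the whole part of $\ov M$ of parity $d$, which gives $\ov{M_Z}=CZ$. The space
$M_Z$ is stable under $\fg_{<0}$, $E$, $J$, $P$, $Q$, and $\p m\in M_Z$ implies
$m\in M_Z$. By \eqref{JPQ} it is therefore stable under $\fg_0$, and then under
$\fg_1$. Lemma \ref{lem:gen} completes the proof of (b).

For any submodule $N$ we have $\ov{N_{-d}}\subset\ov{N_{-d-2}}$, because
$\ov{\p m}=\ov m$. Hence, for large $d$, the space $N_{-d}$ maps isomorphically
onto the part of $\ov N$ of parity $d$. Under the hypothesis of (c) we get
$N_{-d}\subset N'_{-d}$ for large $d$, so $N/(N\cap N')$ is finite-dimensional.
It is then annihilated by $\fg_j$ for large $j$, and thus by all of $\fg$, since
$[\p,\fg_{j+2}]=\fg_j$. The generator of $N$ has non-zero weight, so its image in
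this quotient is zero.
\end{proof}

\section{Singular vectors}\label{s4}

The two theorems below are Theorems 4.1 and 4.3 of \cite{BKL}.

\begin{theorem}\label{th:sing}
The module $\Ind(F_\mu)$ has a non-trivial singular vector if and only if $\mu$
occurs in the following table. This vector $m$ is unique up to a scalar, and it
has the indicated degree and weight $\nu$.
\begin{center}\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|l|l|c|l|c}
 & $\mu$ & range & $\deg$ & $\nu$ & $u$\\ \hline
(a) & $(\frac92;\la_2)$ & & $-5$ & $(-\frac12;\la_3)$ & \\
(b) & $(\frac n2+4;n\la_2)$ & $n\ge2$ & $-3$ & $(\frac n2+1;(n-2)\la_2)$ & $y_1y_2x_3$\\
(c) & $(2-\frac n2;n\la_3)$ & $n\ge0$ & $-3$ & $(-\frac n2-1;(n+2)\la_3)$ & $x_1x_2x_3$\\
(d) & $(n_1+\frac{n_2}2+4;n_1\la_1+n_2\la_2)$ & $n_1\ge1$, $n_2\ge0$ & $-1$ &
$(n_0-1;\la-\la_1)$ & $y_1$\\
(e) & $(\frac{n_2-n_3}2+2;n_2\la_2+n_3\la_3)$ & $n_2\ge1$, $n_3\ge0$ & $-1$ &
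$(n_0-1;\la-\la_2+\la_3)$ & $x_3$\\
(f) & $(-n_1-\frac{n_3}2;n_1\la_1+n_3\la_3)$ & $n_1,n_3\ge0$ & $-1$ &
$(n_0-1;\la+\la_1)$ & $x_1$
\end{tabular}
\end{center}
In cases (b)--(f), $m$ is the projection of
$u\otimes v_\mu\in U(\fg_{<0})\otimes F$ to the $\fg_0$-isotypic component of
type $\nu$, and this component is irreducible. In case (a), identify $F$ with
$S^-$ and let $s$ be a highest weight vector of $S^+$. Then
\begin{equation}\label{m5}
m=\sum_{|I|\ \mathrm{odd}}\p^{(5-|I|)/2}\,\eta_I\otimes\Gamma_I^{-1}s .
\end{equation}
\end{theorem}

\begin{remark}
In cases (c) and (f) the vector $u\otimes v_\mu$ is already a highest weight
vector, so $m=u\otimes v_\mu$. In \cite{BKL} the singular vectors are written out
in coordinates, in a Hodge dual basis.
\end{remark}

\begin{theorem}\label{th:deg}
The module $\Ind(F_\mu)$ is degenerate if and only if $\mu\ne(4;0)$ and $\mu$ is
of one of the following types:
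\begin{enumerate}
\item[(1)] $n_3=0$ and $n_0=n_1+\frac{n_2}2+4$;
\item[(2)] $n_1=0$ and $n_0=\frac{n_2-n_3}2+2$;
\item[(3)] $n_2=0$ and $n_0=-n_1-\frac{n_3}2$.
\end{enumerate}
\end{theorem}

We first find the invariant subspaces of $W$. Put $\ell=\la+\rho$ and
$k_p=(\la,w_p-w_{p+1})$, so that $(k_1,k_2,k_3)=(n_3,n_1,n_2)$. Then $\mu$ is of
type $p$ exactly when
\begin{equation}\label{type}
k_p=0\quad\text{and}\quad n_0-2=(\ell,w_p+w_{p+1}).
\end{equation}
The three types are mutually exclusive. The set $\Sigma$ of \eqref{decomp} is
described by
\begin{equation}\label{Sigma}
w_1,-w_4\in\Sigma,\qquad
-w_p\in\Sigma\iff w_{p+1}\in\Sigma\iff k_p>0\quad(p=1,2,3).
\end{equation}
Call $w_i$ and $-w_j$ \emph{neighbours} if $i\ne j$. Equivalently, their
difference is a weight of $V$.

On a tensor product of two $\so_6$-modules, let
$\Omega=-\sum_{a<b}F_{ab}\otimes F_{ab}$. The Casimir operator
$-\sum_{a<b}F_{ab}^2$ equals $(\kappa,\kappa+2\rho)$ on $L(\kappa)$, and in
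particular $15/4$ on $S$. Hence
\begin{equation}\label{Omega}
\Omega=(\kappa+\rho,\sigma)-\tfrac32\quad\text{on}\quad
L(\kappa+\sigma)\subset S\otimes L(\kappa).
\end{equation}
In particular $\Omega=\theta-\frac14$ on $S^+\otimes S^+$, where $\theta$ is the
flip.

For $f\in\La^3$ we have $\Gamma_1\cdots\Gamma_6\,\Gamma(f^*)=-\Gamma(f)$. So
$\Gamma(f)=\chi\Gamma(f)$ for $f\in\La^+$, that is, $\Gamma(f)$ maps $S^-$ to
$S^+$ and kills $S^+$. Comparing dimensions, we see that $\Gamma$ identifies
$V$ and $\La^+$ with the summands $\La^2S^+$ and $\Sym^2S^+$ of
$\Hom(S^-,S^+)=S^+\otimes S^+$.

\begin{lemma}\label{lem:cliff}
Let $-w_j,w_i\in\Sigma$. If $i\ne j$, then $\Gamma(V)$ has non-zero components
$W_{-w_j}\to W_{w_i}$ and $W_{w_i}\to W_{-w_j}$. If $i\le j$, then
$\Gamma(\La^+)$ has a non-zero component $W_{-w_j}\to W_{w_i}$.
\end{lemma}

\begin{proof}
The components from $W_{-w_j}$ to $W_{w_i}$ are the restrictions to $\La^2S^+$
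and $\Sym^2S^+$ of the equivariant map
\[
\pi:S^+\otimes S^+\otimes W_{-w_j}\longrightarrow S^+\otimes F\longrightarrow W_{w_i}.
\]
Here the first map contracts the second factor with
$W_{-w_j}\subset S^-\otimes F$, and the second map is the projection. Both are
onto, because $F$ is irreducible, so $\pi\neq0$. Number the three factors
$1,2,3$. By \eqref{Omega},
\[
\pi\,\Omega_{23}=\big((\ell,w_j)-\tfrac94\big)\pi,\qquad
\pi(\Omega_{12}+\Omega_{13})=\big((\ell,w_i)-\tfrac32\big)\pi .
\]
Suppose that $\pi\theta=\epsilon\pi$ with $\epsilon=\pm1$. Then
$\pi\Omega_{12}=(\epsilon-\frac14)\pi$ and
$\pi\Omega_{13}=\pi\theta\Omega_{23}\theta=\pi\Omega_{23}$. Therefore
\[
(\ell,w_i-w_j)=\epsilon-1 .
\]
Since $\ell$ is strictly dominant, $\pi$ can vanish on $\La^2S^+$
($\epsilon=1$) only if $i=j$, and on $\Sym^2S^+$ ($\epsilon=-1$) only if $i>j$.

For the opposite direction, choose positive Hermitian forms on $S$ and $F$ for
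which the $\Gamma_a$ are self-adjoint and the $F_{ab}$ are skew-adjoint. The
$W_\sigma$ are then mutually orthogonal, and the components of $\Gamma_a$ in the
two directions are adjoint to each other.
\end{proof}

For $\sigma,\tau\in\Sigma$, draw a \emph{$P$-arrow} $\sigma\to\tau$ if some $P_j$
has a non-zero component $W_\sigma\to W_\tau$, and define \emph{$Q$-arrows} in
the same way. Every arrow joins some $w_i$ and some $-w_j$, since $P$ and $Q$ are
odd. Invariant subspaces of $W$ correspond to \emph{closed} subsets of $\Sigma$,
that is, subsets which no arrow leaves.

\begin{lemma}\label{lem:arrows}
The following hold whenever the vertices involved lie in $\Sigma$.
\begin{enumerate}
\item[(a)] There is a $P$-arrow $\sigma\to\tau$ if and only if $\sigma,\tau$ are
neighbours and $n_0-2\ne(\ell,\tau-\sigma)$.
\item[(b)] For $i\le j$, there is a $Q$-arrow $-w_j\to w_i$ except precisely when
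$j=i+1$ and $k_i=0$.
\item[(c)] If $k_2>0$, there is a $Q$-arrow $w_1\to-w_4$.
\item[(d)] If $k_p=0$ and $q,r\notin\{p,p+1\}$, there is no $Q$-arrow
$w_q\to-w_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $W$ we have $\Omega=-\frac12\sum_{a<b}\Gamma_a\Gamma_b\otimes F_{ab}$, so
$[\Omega,\Gamma_j]=\sum_k\Gamma_k\otimes F_{jk}$. Theorem \ref{th:action} becomes
\[
\ii P_j=(n_0-2)\Gamma_j-[\Omega,\Gamma_j].
\]
By \eqref{Omega}, the component $W_\sigma\to W_\tau$ of $\ii P_j$ is
$n_0-2-(\ell,\tau-\sigma)$ times that of $\Gamma_j$. By equivariance, the latter
vanishes unless $\tau-\sigma$ is a weight of $V$. Now apply Lemma
\ref{lem:cliff}.

(b) For $f\in\La^3$ we have
\[
\Omega\,\Gamma(f)+\Gamma(f)\,\Omega=T(f)-\Gamma_1\cdots\Gamma_6\,T(f^*).
\]
Indeed, take $f=\xi_1\xi_2\xi_3$. The terms of $\Omega$ with $a,b\le3$ give
$T(f)$, those with $a,b\ge4$ give the second summand, and the others anticommute
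with $\Gamma(f)$. For $f\in\La^+$ the right side is $(1+\chi)T(f)$. Hence, on
$S^-\otimes F$,
\[
-\ii Q_f=\Gamma(f)+\tfrac12\big(\Omega\,\Gamma(f)+\Gamma(f)\,\Omega\big).
\]
By \eqref{Omega}, the component $W_{-w_j}\to W_{w_i}$ of $-\ii Q_f$ is
$\frac12\big((\ell,w_i-w_j)-1\big)$ times that of $\Gamma(f)$. For $i\le j$ this
factor vanishes exactly when $j=i+1$ and $k_i=0$. Apply Lemma \ref{lem:cliff}
again.

(c) Take
\[
f=X(\xi_1\xi_2\xi_5)+\ii X(\xi_1\xi_2\xi_6)=(\xi_1\xi_2-\xi_3\xi_4)\,y_3\in\La^+,
\]
and let $s\in S^+$ have weight $w_1$, so that $s\otimes v_\mu\in W_{w_1}$. The
operator $T(f)$ is the sum of $\Gamma(y_3)\otimes(F_{12}-F_{34})$ and of terms
$\Gamma(x_j)\otimes A_j$ and $\Gamma(y_j)\otimes B_j$ for $j=1,2$. Here
$A_j,B_j\in\so_6$, and $B_j$ has the positive weight $\ep_j-\ep_3$. Since
$\Gamma(f)s=\Gamma(x_j)s=0$ and $B_jv_\mu=0$, we obtain
\[
Q_f(s\otimes v_\mu)=\Gamma(y_3)s\otimes(H_1-H_2)v_\mu=k_2\,\Gamma(y_3)s\otimes v_\mu .
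\]
The vector $\Gamma(y_3)s\otimes v_\mu$ is a highest weight vector of $W_{-w_4}$.

(d) We use Pieri's rule for $\mathfrak{sl}_4$ \cite[Proposition 15.25]{FH}. It
says that the constituents of $\Sym^2S^+\otimes L(\kappa)$ are obtained by adding
two boxes, in different columns, to the diagram of $\kappa$. So they have the
form $L(\kappa+w_a+w_b)$, and $\{a,b\}=\{p,p+1\}$ does not occur if
$(\kappa,w_p-w_{p+1})=0$. The latter condition holds for $\kappa=\la+w_q$. An
arrow $w_q\to-w_r$ requires $L(\kappa-w_q-w_r)$ to be a constituent. If $q=r$,
then $-2w_q$ is not of the form $w_a+w_b$. If $q\ne r$, then
$-w_q-w_r=w_p+w_{p+1}$, which is excluded.
\end{proof}

For a two-element subset $I=\{a,b\}$ of $\{1,2,3,4\}$ with complement
$I^c=\{q,r\}$, put
\[
\beta_I=w_a+w_b,\qquad
\Sigma_I=\{\sigma\in\Sigma:(\sigma,\beta_I)<0\}=\Sigma\cap\{-w_a,-w_b,w_q,w_r\}.
\]
The $\beta_I$ are the six weights $\pm\ep_j$ of $V$, and
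$\Sigma=\Sigma_I\sqcup\Sigma_{I^c}$. A step between neighbours goes from
$\Sigma_I$ to $\Sigma_{I^c}$ if and only if it adds $\beta_I$.

\begin{lemma}\label{lem:closed}
The space $W$ has a non-zero proper invariant subspace if and only if $\mu$ is of
some type $p$ and $\mu\ne(4;0),(0;0)$. This subspace $W'$ is then unique, and it
corresponds to $\Sigma'=\Sigma_{\{p,p+1\}}$.
\end{lemma}

\begin{proof}
First, each $\Sigma_I$ is empty or connected under the neighbour relation. It is
a subset of a $4$-cycle, so otherwise it would be $\{-w_a,-w_b\}$ or
$\{w_q,w_r\}$. By \eqref{Sigma}, this would make $I$ or $I^c$ stable under the
cyclic shift of $\{1,2,3,4\}$, which is impossible. The set $\Sigma$ is connected
too, since $w_1\in\Sigma_{\{2,3\}}$ and $-w_4\in\Sigma_{\{1,4\}}$ are neighbours.

Let $\Sigma'$ be a non-empty proper closed subset. Some $\sigma\in\Sigma'$ has a
neighbour $\sigma+\beta_I\in\Sigma\setminus\Sigma'$, so $n_0-2=(\ell,\beta_I)$ by
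Lemma \ref{lem:arrows}(a). The coordinates of $\ell$ have distinct absolute
values. Hence $n_0-2\ne(\ell,\beta)$ for every weight $\beta\neq\pm\beta_I$ of
$V$. So any two neighbours inside $\Sigma_I$, or inside $\Sigma_{I^c}$, are
joined by $P$-arrows in both directions. It follows that $\Sigma'=\Sigma_I$.

By \eqref{Sigma} and Lemma \ref{lem:arrows}(b),(c), the following $Q$-arrows
leave $\Sigma_I$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
$I$ & arrows leaving $\Sigma_I$\\ \hline
$\{1,2\}$ & $-w_1\to w_1$ if $k_1>0$\\
$\{2,3\}$ & $w_1\to-w_4$ if $k_2>0$\\
$\{3,4\}$ & $-w_4\to w_4$ if $k_3>0$\\
$\{1,4\}$ & $-w_4\to w_1$ always\\
$\{1,3\}$ & $-w_1\to w_1$ if $k_1>0$; \ $-w_3\to w_1$ if $k_3>0$\\
$\{2,4\}$ & $-w_4\to w_2$ if $k_1>0$; \ $-w_4\to w_4$ if $k_3>0$
\end{tabular}
\end{center}
If $k_1=k_3=0$, then $\Sigma_{\{1,3\}}=\emptyset$ and $\Sigma_{\{2,4\}}=\Sigma$.
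So the last three rows are impossible, and $I=\{p,p+1\}$ with $k_p=0$. By
\eqref{type}, $\mu$ is of type $p$.

Conversely, let $\mu$ be of type $p$ and let $I=\{p,p+1\}$. No $P$-arrow leaves
$\Sigma_I$, by Lemma \ref{lem:arrows}(a). Since $-w_p,w_{p+1}\notin\Sigma$, a
$Q$-arrow leaving $\Sigma_I$ would be $-w_{p+1}\to w_p$, or $w_q\to-w_r$ with
$q,r\notin I$. These do not exist, by Lemma \ref{lem:arrows}(b),(d). Thus
$\Sigma'=\Sigma_I$ is closed. By \eqref{Sigma}, it and its complement are as
follows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
p & \Sigma' & \Sigma\setminus\Sigma'\\ \hline
1 & -w_2,w_3\text{ if }n_1>0;\ \ w_4\text{ if }n_2>0 & w_1,-w_4;\ \ -w_3\text{ if }n_2>0\\
2 & w_1;\ \ -w_3,w_4\text{ if }n_2>0 & -w_4;\ \ -w_1,w_2\text{ if }n_3>0\\
3 & w_1,-w_4;\ \ w_2\text{ if }n_3>0 & -w_2,w_3\text{ if }n_1>0;\ \ -w_1\text{ if }n_3>0
\end{array}
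\end{equation}
Both sets are non-empty unless $\la=0$ and $p=1$ or $3$. These exceptions are
$\mu=(4;0)$ and $\mu=(0;0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deg}]
The weight $\mu=0$ is of type $3$, and its induced module is degenerate because
it has the trivial quotient. Let $\mu\ne0$. Proposition \ref{prop:red}(a),(c),
applied to the generator $v_\mu$ of $M$, shows that
\begin{equation}\label{proper}
0\ne W_N\ne W\quad\text{for every non-zero proper submodule }N\subset M .
\end{equation}
Together with Proposition \ref{prop:red}(b), this shows that $M$ is degenerate if
and only if $W$ has a non-zero proper invariant subspace. Apply Lemma
\ref{lem:closed}.
\end{proof}

The weights of Theorem \ref{th:deg} are exactly those listed in Theorem
\ref{th:sing}. From now on $M$ is degenerate, $\mu$ is of type $p$, and
$\beta=w_p+w_{p+1}$. For $\mu\neq0$ put $M'=M_{W'}$.

\begin{lemma}\label{lem:unique}
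Let $m$ be a non-trivial singular vector of the highest possible degree. If its
weight is non-zero, then every non-trivial singular vector is a multiple of $m$.
\end{lemma}

\begin{proof}
Let $m'$ be a non-trivial singular vector, and put $N=U(\fg)m$ and
$N'=U(\fg)m'$. By Lemma \ref{lem:closed} and \eqref{proper}, both $W_N$ and
$W_{N'}$ equal $W'$ if $\mu\ne0$, and both equal $W$ if $\mu=0$. So
$m\in N'$ by Proposition \ref{prop:red}(c). As $\deg m\ge\deg m'$, the vector $m$
lies in the irreducible $\fg_0$-module generated by $m'$. Both are highest weight
vectors of this module.
\end{proof}

\begin{lemma}\label{lem:one}
In cases (d), (e), (f) there is a unique non-trivial singular vector up to a
scalar. It has degree $-1$ and weight $(n_0-1;\la-\beta)$.
\end{lemma}

\begin{proof}
In these cases $-\beta$ is $-\la_1$, $\la_3-\la_2$, $\la_1$ respectively, and
$\la-\beta$ is dominant. As $V$ is minuscule, $M_{-1}=V\otimes F$ contains a
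highest weight vector $m$ of weight $(n_0-1;\la-\beta)$. This weight is non-zero.
By Lemma \ref{lem:unique}, it suffices to show that $\fg_1m=0$.

If $\mu=0$, then $\fg_1m\subset\fg_0F=0$. Let $\mu\neq0$. On $\ov M$ we have
$F_{ab}=\frac12\gamma_a\gamma_b+J_{ab}$. So, for the action of
$\so_6\subset\fg_0$,
\begin{equation}\label{total}
\ov M=\bigoplus_{\sigma\in\Sigma}CW_\sigma,\qquad
CW_\sigma\cong S\otimes L(\la+\sigma).
\end{equation}
The summand $CW_\sigma$ can contain $L(\la-\beta)$ only if $-\beta-\sigma$ is a
weight of $S$. This forces $(\sigma,\beta)<0$, that is, $\sigma\in\Sigma'$. Hence
$\ov m\in CW'$, so $m\in M'$ and $\fg_1m\subset M'\cap F=0$.
\end{proof}

\begin{lemma}\label{lem:higher}
In cases (a), (b), (c) there is a unique non-trivial singular vector up to a
scalar. Its weight and degree are those given in Theorem \ref{th:sing}.
\end{lemma}

\begin{proof}
By \eqref{table}, in these cases $W'$ is irreducible over $\so_6$:
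\begin{equation}\label{Wprime}
W'\cong L(0)\ \text{ in (a)},\qquad
W'\cong L((n-1)\la_2)\ \text{ in (b)},\qquad
W'\cong L((n+1)\la_3)\ \text{ in (c)}.
\end{equation}
Non-trivial singular vectors exist because $M$ is degenerate. Let $\nu$ be the
weight of any one of them. The homomorphism $\Ind(F_\nu)\to M$ induces a map
$W(\nu)\to W$ commuting with $J,P,Q$. Its image is $W'$, by \eqref{proper} and
Lemma \ref{lem:closed}. Since $W(\nu)$ has at least two $\so_6$-components, the
kernel is a non-zero proper invariant subspace. Thus Lemma \ref{lem:closed}
applies to $\nu$, and the last column of \eqref{table} for $\nu$ has exactly one
entry. There are only two possibilities:
\[
\begin{array}{lll}
\nu=(\frac j2+2;j\la_2), & j\ge0, & W'\cong L((j+1)\la_2);\\[3pt]
\nu=(-\frac j2;j\la_3), & j\ge1, & W'\cong L((j-1)\la_3).
\end{array}
\]
Compare with \eqref{Wprime}. Case (b) is the first possibility with $j=n-2$.
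Cases (a) and (c) are the second, with $j=1$ and $j=n+2$. This gives the stated
weights, and the degrees are $\nu(E)-\mu(E)$. As $\nu\neq0$, uniqueness follows
from Lemma \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sing}]
By Theorem \ref{th:deg} and Lemmas \ref{lem:one} and \ref{lem:higher}, only the
formulas for $m$ remain. Write $\nu=(n_0-d;\la')$.

Recall that a highest weight vector in a tensor product $Y\otimes L(\la)$ has a
non-zero component in $Y\otimes v_\mu$. In cases (b)--(f), the space of weight
$\la'-\la$ in $U(\fg_{<0})_{-d}$ is $\CC u$. Hence $L(\la')$ occurs only once in
$M_{-d}$, and $m$ is not orthogonal to $u\otimes v_\mu$ for a product of
invariant Hermitian forms. So the projection of $u\otimes v_\mu$ to this copy of
$L(\la')$ is a non-zero multiple of $m$.

In case (a), define an injective map
\[
\iota:S\to\ov M=C\otimes S^-,\qquad
\iota(s)=\sum_I\gamma_I\otimes(\Gamma_I^{-1}s)^-,
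\]
where the superscript denotes the projection to $S^-$. The $\gamma_I$ and the
$\gamma_I^{-1}$ are dual bases for the normalized trace form of $C$. Therefore
$\iota$ is $\so_6$-equivariant and $\iota(\Gamma_js)=\gamma_j\iota(s)$. It
follows that $J_{ab}=F_{ab}-\frac12\gamma_a\gamma_b$ annihilates $\iota(S)$. By
\eqref{Wprime} and \eqref{total}, the common kernel of the $J_{ab}$ is
$CW'\cong S$, so $\iota(S)=CW'$. The vector $\ov m\in CW'$ is a highest weight
vector of weight $\la_3$. It is thus a multiple of $\iota(s)$, where $s$ is a
highest weight vector of $S^+$. Lifting $\iota(s)$ to degree $-5$ gives
\eqref{m5}.
\end{proof}

\begin{remark}
The proof also describes the irreducible quotients. Let $M$ be degenerate and
$\mu\ne0$. By \eqref{proper} and Lemma \ref{lem:closed}, every proper submodule
lies in $M'$. Hence $\Ir(F_\mu)=M/M'$. This graded $\CC[\p]$-module has no
torsion, so it is free, of rank
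\[
8\sum_{\sigma\in\Sigma\setminus\Sigma'}\dim L(\la+\sigma),
\]
with $\Sigma\setminus\Sigma'$ as in \eqref{table}. For example,
$\mu=(-\frac12;\la_3)$ gives rank $8$, and $\mu=(2;0)$ gives $32$, the rank of
$CK_6$ itself.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B1} L. Bagnoli, \emph{An upper bound on the degree of singular vectors
for $E(1,6)$}, arXiv:2106.01990.

\bibitem{B2} L. Bagnoli, \emph{Homology of the complexes of finite Verma modules
over $CK_6$}, J. Algebra \textbf{641} (2024); arXiv:2212.06698.

\bibitem{BC} L. Bagnoli and F. Caselli, \emph{Classification of finite
irreducible conformal modules for $K'_4$}, J. Math. Phys. \textbf{63} (2022),
no.~9; arXiv:2103.16374.

\bibitem{BKLK} C. Boyallian, V. G. Kac and J. I. Liberati, \emph{Irreducible
modules over finite simple Lie conformal superalgebras of type $K$}, J. Math.
Phys. \textbf{51} (2010), 063507.

\bibitem{BKL} C. Boyallian, V. G. Kac and J. I. Liberati, \emph{Classification of
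finite irreducible modules over the Lie conformal superalgebra $CK_6$}, Comm.
Math. Phys. \textbf{317} (2013), 503--546; arXiv:1110.3972.

\bibitem{BKLR} C. Boyallian, V. G. Kac, J. I. Liberati and A. Rudakov,
\emph{Representations of simple finite Lie conformal superalgebras of type $W$
and $S$}, J. Math. Phys. \textbf{47} (2006), 043513.

\bibitem{BOO} T. Branson, G. \'Olafsson and B. {\O}rsted, \emph{Spectrum
generating operators and intertwining operators for representations induced from
a maximal parabolic subgroup}, J. Funct. Anal. \textbf{135} (1996), 163--205.

\bibitem{CK} S.-J. Cheng and V. G. Kac, \emph{Conformal modules}, Asian J. Math.
\textbf{1} (1997), 181--193; erratum, \textbf{2} (1998), 153--156.

\bibitem{CK2} S.-J. Cheng and V. G. Kac, \emph{A new $N=6$ superconformal
algebra}, Comm. Math. Phys. \textbf{186} (1997), 219--231.

\bibitem{CK3} S.-J. Cheng and V. G. Kac, \emph{Structure of some
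$\mathbb Z$-graded Lie superalgebras of vector fields}, Transform. Groups
\textbf{4} (1999), 219--272.

\bibitem{CL} S.-J. Cheng and N. Lam, \emph{Finite conformal modules over the
$N=2,3,4$ superconformal algebras}, J. Math. Phys. \textbf{42} (2001), 906--933.

\bibitem{FK} D. Fattori and V. G. Kac, \emph{Classification of finite simple Lie
conformal superalgebras}, J. Algebra \textbf{258} (2002), 23--59.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory. A first
course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{GS} P. Goddard and A. Schwimmer, \emph{Factoring out free fermions and
superconformal algebras}, Phys. Lett. B \textbf{214} (1988), 209--214.

\bibitem{GLS} P. Grozman, D. Leites and I. Shchepochkina, \emph{Invariant
operators on supermanifolds and standard models}, in: Multiple facets of
quantization and supersymmetry, World Scientific, 2002.

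\bibitem{K} V. G. Kac, \emph{Vertex algebras for beginners}, 2nd ed., University
Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem{MZ} C. Mart\'{\i}nez and E. Zelmanov, \emph{Irreducible representations
of the exceptional Cheng--Kac superalgebra}, Trans. Amer. Math. Soc.
\textbf{366} (2014), 5853--5876.

\bibitem{OV} A. Okounkov and A. Vershik, \emph{A new approach to representation
theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

\bibitem{Kn} \emph{Simple modules over the contact superconformal algebras
$\mathcal K(n)$ for $n\ge4$}, preprint (2026), arXiv:2612.11114.

\end{thebibliography}
\end{document}
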